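\documentclass[prd,preprint,eqsecnum,nofootinbib]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber}
\newcommand{\bnabla}{\bm{\nabla}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bPhi}{\bm{\Phi}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Casimir-Polder repulsion of isotropic atoms:
Spheroids, coils, and sharp limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known examples of geometric Casimir-Polder repulsion in vacuum require a
strongly anisotropic atom. We show that the atom can be isotropic. Two tilted
spheroids behind a plane push it directly away from that plane, with full
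retardation, at any temperature, and for any isotropic nonmagnetic material.
For perfect conductors at zero temperature and short distance we find the
largest possible repulsion. It is $1/\sqrt3-1/2$ of the attraction of a
conducting plane, so a bound of Venkataram et al.\ is sharp in that regime. It
is approached by spheres joined through coiled wires. Such a structure can
repel even when confined to an arbitrarily small ball. Electrostatics is far
more restrictive. A grounded conductor of any shape attracts an isotropic
atom, and so does an isolated one lying within a cone of half-angle
$\arctan4$, which is the optimal angle. We also find the exact anisotropy
threshold for flat screens, and prove that a neutral sphere never repels.
\end{abstract}

\maketitle

\section{Introduction}

Quantum vacuum forces can be made repulsive by an intervening fluid
\cite{dlp} or by a strong magnetic response \cite{boyer}. Between ordinary
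bodies in vacuum the possibilities are limited: mirror images attract
\cite{kk}, and there is no stable equilibrium \cite{rke}. Levin et al.\
nevertheless found that a metal needle is repelled by a plate with a hole
\cite{levin}. Analytic results followed for an anisotropic atom near an
aperture \cite{ez11}, a half-plane, and a wedge \cite{wedge}.

Milton, Parashar, Pourtolami, and Brevik \cite{mppb} added the conducting
cylinder. They considered an atom polarizable only along its line of motion,
and showed that the force along this line reverses if the line passes far
enough from the cylinder. Numerically they found no such effect for a sphere.
Their cylinder was studied further in Ref.~\cite{alves}. Repulsion has also
been found for dilute anisotropic plates and rings \cite{ss,mps,wmps}, for a
toroid \cite{toroid}, and for a shape produced by numerical optimization
\cite{kcb}. In all of these examples the repelled particle is anisotropic.

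The closest general result is due to Venkataram, Molesky, Chao, and Rodriguez
\cite{vmcr}, who bounded the force exerted by any structure in a half-space.
Their bound does not exclude repulsion of an isotropic atom, and it exceeds the
force of the known designs by orders of magnitude. They left open whether an
isotropic atom can be repelled and whether the bound can be approached. To our
knowledge neither question has been answered since.

Here we answer the first question affirmatively, and we do the same for the
second in the case of perfect conductors at short distance. We use the strict
meaning of repulsion: a plane separates the atom from the body, and the force
points away from the plane. After setting up the problem in Sec.~\ref{sec2}, we
show in Sec.~\ref{sec3} that a pair of spheroids repels an isotropic atom at
any temperature. In Sec.~\ref{sec4} we construct conductors that approach the
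bound of Ref.~\cite{vmcr}. Section~\ref{sec5} gives restrictions, valid for
every shape, on repulsion in the electrostatic limit. They explain why an
anisotropic atom was needed in the nonretarded solutions just mentioned. In
Sec.~\ref{sec6} the numerical finding of Ref.~\cite{mppb} for the sphere is
proved and extended.

Units are Gaussian throughout, with $\hbar=c=k_B=1$.

\section{Casimir-Polder energy as a quadratic form}
\label{sec2}

Put the atom at the origin and the body $K$ in $z>0$, so that repulsion means
$F_z<0$. We parametrize the polarizability as in Ref.~\cite{mppb},
\be
\bm\alpha(i\zeta)=\alpha(i\zeta)\bN,\qquad \bN=\mbox{diag}(\gamma,\gamma,1).
\ee
The atom is isotropic when $\gamma=1$. It is in its ground state, so
$\alpha(i\zeta)$ is positive, decreasing, and integrable. Up to a sign, the
field of a unit dipole along the $j$th axis is
\be
\bE_j=\bnabla f_j+\zeta^2\mathbf v_j,\qquad
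f_j=-\partial_j\frac{e^{-\zeta r}}r,\qquad
\mathbf v_j=\hat{\mathbf x}_j\frac{e^{-\zeta r}}r .
\label{field}
\ee
Its derivative with respect to the $z$ coordinate of the atom is
$\bE_j'=-\partial_z\bE_j$. Let $R_\zeta[\bE,\bE']$ be the overlap of $\bE'$
with the polarization that $\bE$ induces in $K$. This form is symmetric. The
standard energy and force \cite{mppb,vmcr} are
\be
U=-\int_0^\infty\frac{d\zeta}{2\pi}\,\alpha\sum_jN_jR_\zeta[\bE_j,\bE_j],
\qquad
F_z=\int_0^\infty\frac{d\zeta}{\pi}\,\alpha\sum_jN_jR_\zeta[\bE_j,\bE_j'].
\label{cp}
\ee
At temperature $T$, $\int d\zeta/2\pi$ is replaced by $T\sum'_{k\ge0}$ over
$\zeta_k=2\pi kT$, with half weight for $k=0$.

For a perfect conductor $R_\zeta$ is given by a pair of dual variational
principles,
\begin{subequations}
\bea
R_\zeta[\bE,\bE]&=&\sup_{\bJ}\bigg\{2\int\bJ\cdot\bE
-\iint\frac{e^{-\zeta|\br-\br'|}}{|\br-\br'|}
\big[\bnabla\cdot\bJ(\br)\,\bnabla'\cdot\bJ(\br')
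+\zeta^2\bJ(\br)\cdot\bJ(\br')\big]\bigg\}\label{sup}\\
&=&\inf_{\bA}\frac1{4\pi}\int\left(|\bA|^2
+\zeta^{-2}|\bnabla\times\bA|^2\right).\label{inf}
\eea
\end{subequations}
Here $\bJ$ is supported in $K$, while $\bA$ is defined everywhere and equals
$\bE$ in $K$. The stationarity conditions are Maxwell's equations, with $\bJ$
the induced polarization and $-\bA$ the scattered field. Thus $R_\zeta$ is
nonnegative and increases with $K$. A dielectric has a nonnegative $R_\zeta$
that is smaller than that of the conductor of the same shape \cite{vmcr}.

As $\zeta\to0$ the potentials $f_j$ and $-\partial_zf_j$ become the components
of
\be
\bP=\frac{\br}{r^3},\qquad
\bPhi=-\partial_z\bP=\frac{3z\br-r^2\hat{\mathbf z}}{r^5}.
\ee
For the conducting half-space $z\ge d$ we write the form as $R^H_\zeta$. By the
method of images its values on the fields above are polynomials in $\zeta$
times $e^{-2\zeta d}$. At $\zeta=0$ the values on $(\bE_j,\bE_j)$,
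$(\bE_j,\bE_j')$, and $(\bE_j',\bE_j')$ are, respectively,
\be
W_j=\frac{c_j}{(2d)^3},\qquad X_j=\frac{3c_j}{(2d)^4},\qquad
Y_j=\frac{12c_j}{(2d)^5},\qquad (c_j)=(1,1,2).
\label{wxy}
\ee
The nonretarded attraction of the plane is therefore
\be
F_{\rm plane}=M\sum_jN_jX_j,\qquad
M=\frac1\pi\int_0^\infty d\zeta\,\alpha(i\zeta).
\ee

\section{Repulsion of an isotropic atom by spheroids}
\label{sec3}

Let $\gamma=1$. Consider a nonspherical spheroid of small diameter $\delta$ and
volume $v$, centered at $\br$, with symmetry axis $\hat{\mathbf e}$. It may be
a perfect conductor, or an isotropic dielectric with $\varepsilon(i\zeta)>1$
nonincreasing in $\zeta$. Its electric polarizability $\bm\beta$ and magnetic
polarizability $-\bm\mu$ have the principal values \cite{ll}
\be
\beta_i=\frac{v/4\pi}{L_i+1/(\varepsilon-1)},\qquad
\mu_i=\frac{v/4\pi}{1-L_i},
\ee
where $L_i$ are the depolarization factors. For a dielectric, $\bm\mu$ is zero
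at this order. The differences $\Delta\beta=\beta_\|-\beta_\perp$ and
$\Delta\mu=\mu_\perp-\mu_\|$ both have the sign of $L_\perp-L_\|\neq0$, and
$|\Delta\beta|$ is nonincreasing in $\zeta$.

In the Rayleigh limit \cite{dk,egjk}, to leading order $\delta^3$, any finite
number of separated small bodies act as independent dipoles.\footnote{The limit
may be taken under the frequency sum for the force. In Eq.~(\ref{inf}) put
$\bA=\chi\bE+\psi\bnabla\chi$, where $\chi$ is a cutoff on the scale $\delta$
and $\psi$ is the radial line integral of $\bE$ from the center of the body.
Since $\bE-\bnabla\psi=O(\delta\sup|\bnabla\times\bE|)$, this gives
$R_\zeta[\bE,\bE]\le\mbox{const}\times\delta^3
\sup(|\bE|^2+\zeta^{-2}|\bnabla\times\bE|^2)$, the supremum being taken near
the bodies. The Schwarz inequality then supplies a bound that decays
exponentially in $\zeta$.} With $x=\zeta r$, each contributes
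\be
\sum_jR_\zeta[\bE_j,\bE_j]=\frac{e^{-2x}}{r^6}(1+x+x^2)^2\tr\bm\beta
+\frac{h(x)}{r^6}\,\hat\br\cdot\bm\beta\cdot\hat\br
+\frac{e^{-2x}}{r^6}x^2(1+x)^2(\tr\bm\mu-\hat\br\cdot\bm\mu\cdot\hat\br),
\ee
where $h(x)=e^{-2x}(3+3x+x^2)(1+x-x^2)$. Hence
\be
U=-U_0(r)-U_1(r)(\hat{\mathbf e}\cdot\hat\br)^2,\qquad
U_1=\frac T{r^6}{\sum_k}'\alpha
\left[\Delta\beta\,h(x_k)+\Delta\mu\,x_k^2(1+x_k)^2e^{-2x_k}\right].
\ee

We claim that $U_1$ never vanishes. The function $h$ changes sign once, from
positive to negative, at $x_*=(1+\sqrt5)/2$. The weight
$w=\alpha|\Delta\beta|$ is positive and nonincreasing, so
$\sum'w(x_k)h(x_k)\ge w(x_*)\sum'h(x_k)$. By Poisson summation the last sum is
a positive combination of values of the cosine transform
\be
\int_0^\infty dx\,h(x)\cos qx=\frac{8(3D^3+26D^2+288D-1536)}{D^5},\qquad
D=4+q^2 .
\ee
The numerator increases with $D$ and is positive at $D=4$. So $U_1$ has the
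sign of $L_\perp-L_\|$ for every $r$ and every $T$, including $T=0$.

Take $\br$ and $\hat{\mathbf e}$ in the $xz$ plane, at angles $\theta$ and
$\theta-\psi$ from the $z$ axis. The force on the atom is the gradient of $U$
with respect to $\br$, so
\be
F_z=-\left(U_0'+U_1'\cos^2\psi\right)\cos\theta
-\frac{U_1}r\sin2\psi\sin\theta .
\label{fspheroid}
\ee
Choose $\psi=\pm\pi/4$ with the sign of $U_1$. Then $F_z<0$ for all $\theta$
close enough to $\pi/2$. Fix such a $\theta<\pi/2$, and add the image of the
spheroid under a half turn about the $z$ axis. The lateral force now vanishes
exactly. For small enough $\delta$ both bodies lie in $z>0$, and the dipole
term determines the sign of $F_z$. We have shown the following.

\emph{For every isotropic ground-state atom, every temperature, every such
material, and every nonspherical spheroidal shape, two spheroids can be placed
behind a plane so that the total force on the atom points normally away from
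that plane.}

As an example, for thin conducting needles in the retarded limit at $T=0$ the
energy per needle is $-\alpha\beta_\|(13+7\cos^2\psi)/8\pi r^7$, in agreement
with Refs.~\cite{craig,ss}. Equation~(\ref{fspheroid}) becomes
\be
F_z=\frac{7\alpha\beta_\|}{8\pi r^8}
\left[(13+7\cos^2\psi)\cos\theta-\sin2\psi\sin\theta\right],
\ee
which is negative for a suitable tilt whenever $\tan\theta>\sqrt{260}$. The
tilt is essential. For needles parallel or perpendicular to the plane there is
no repulsion, as noted in Ref.~\cite{mppb}.

\section{The largest repulsion by perfect conductors}
\label{sec4}

The force just found is weak, and we now ask how strong it can be made. Let
$T=0$ and $\alpha(i\zeta)=\hat\alpha(\zeta/\omega_0)$, with $\hat\alpha$ fixed.
We consider short distances, $\omega_0d\to0$, but allow the conductor to depend
on $\omega_0$. It therefore has to be treated with the full Maxwell equations.
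We will show that, for every $\gamma\ge0$,
\be
\lim_{\omega_0d\to0}\ \sup_{K\subset\{z\ge d\}}\frac{-F_z}{F_{\rm plane}}
=\frac1{\sqrt3}-\frac12=0.0773\ldots .
\label{main}
\ee
Lengths in this section are in units of $d$.

\subsection{The bound}

The upper bound in Eq.~(\ref{main}) is that of Ref.~\cite{vmcr}, and follows in
a line. With $\bE_\pm=\kappa\bE_j\pm\bE_j'/\kappa$,
\be
4R_\zeta[\bE_j,\bE_j']=R_\zeta[\bE_+,\bE_+]-R_\zeta[\bE_-,\bE_-]
\ge-R^H_\zeta[\bE_-,\bE_-].
\ee
Take $\kappa^4=Y_j/W_j$. As $\zeta\to0$, the resulting lower bound on
$R_\zeta[\bE_j,\bE_j']$ tends to
\be
\frac12\left(X_j-\sqrt{W_jY_j}\right)
=-\left(\frac1{\sqrt3}-\frac12\right)X_j,
\label{channel}
\ee
and it does not depend on $K$. The task is to find conductors that reach it.

\subsection{Spheres joined by coils}

We will force the induced charge into a prescribed pattern by means of a
familiar circuit element, the bifilar choke. Circuits have been used before to
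synthesize electromagnetic response \cite{ms} and in the study of zero-point
forces \cite{sl}, but apparently not for this purpose.

Take finitely many pairs of disjoint balls $B_i^\pm$ in a convex open region
away from the atom, and divide the pairs into groups. Let $V$ be the space of
charge distributions on the balls whose net charge on $B_i^\pm$ is $\pm q$,
with the same $q$ for all pairs of one group. Define
\be
Q_V[f,f]=\max_{\sigma\in V}\left\{2\int f\sigma-\|\sigma\|^2\right\},\qquad
\|\sigma\|^2=\iint\frac{\sigma(\br)\sigma(\br')}{|\br-\br'|}.
\label{qv}
\ee

Join the center of $B_i^-$ to that of $B_i^+$ by a smooth arc within the
region, avoiding the other balls. The arcs are disjoint, except that
consecutive arcs $i$ and $i+1$ of a group cross once, transversally. Within a
distance $O(a)$ of the crossing, replace the two arcs by the edges of a helical
ribbon of $n$ turns, wound on a cylinder of radius $a$ and length $a$. Arc $i$
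runs through this coil in the positive sense, and arc $i+1$ in the negative
sense. Finally, thicken each arc into a wire of radius $\rho$. We choose
\be
n=\lceil\omega_0^{-4}\rceil,\qquad a=\omega_0^5,\qquad \rho=\frac a{20n},
\ee
with ribbon width $5\rho$, so that the $2\rho$ neighborhoods of the wires can
be kept disjoint. The conductor consists of separate neutral dumbbells. All
that matters about the exponents is that
\be
na\to0,\qquad \omega_0^2n^2a\to\infty,\qquad \omega_0^2\ln(1/\rho)\to0 .
\ee
Physically, the wires add no capacitance, unequal currents in a coil meet a
huge inductance, and equal currents meet a negligible one.

Let $\zeta=y\omega_0$ with $y>0$ fixed. Let
$\bE=\bnabla f_\zeta+\zeta^2\mathbf v$ be a linear combination of the fields
(\ref{field}) and their derivatives, with $f_\zeta\to f$. We claim that
\be
R_\zeta[\bE,\bE]\to Q_V[f,f]\qquad(\omega_0\to0).
\label{choke}
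\ee
In both halves of the proof, $\sigma$ is the maximizer in Eq.~(\ref{qv}).

For the lower bound we use Eq.~(\ref{sup}). Send the flux $q$ of each group
along each of its arcs, and average this line current over a ball of radius
$\rho$. Inside each $B_i^\pm$ add a polarization that converts the charge
delivered to the center into $\sigma$. This polarization can be bounded by a
constant times the inverse square of the distance from the center. The total
$\bJ$ satisfies $-\bnabla\cdot\bJ=\sigma$ and $\int|\bJ|=O(1)$.

In a coil the two fluxes are equal and opposite. Closed off by two links of
length $5\rho$, they form the curl of a field $\mathbf G$ of size $O(1/\rho)$,
supported in a volume $O(\rho^2na)$. The magnetic energy
$\iint\bJ\cdot\bJ/|\br-\br'|$ of this part is at most
$4\pi\int|\mathbf G|^2=O(na)$. The rest of $\bJ$ consists of the terms inside
the balls and a fixed number of uncoiled arcs, and has magnetic energy
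$O(\ln(1/\rho))$. As a quadratic form, the kernel in Eq.~(\ref{sup}) is bounded
by the Coulomb kernel. All terms proportional to $\zeta^2$ therefore disappear,
and $\liminf R_\zeta\ge2\int f\sigma-\|\sigma\|^2=Q_V[f,f]$.

For the upper bound we use Eq.~(\ref{inf}). Let $u$ be the potential of
$\sigma$, so that $Q_V[f,f]=\int|\bnabla u|^2/4\pi$. Stationarity says that
$u-f$ is a constant $c_i^\pm$ on $B_i^\pm$, and that
$\sum_i(c_i^+-c_i^-)=0$ over each group. We may thus write
\be
c_i^+-c_i^-=\lambda_{i-1}-\lambda_i,
\ee
where $\lambda_i$ belongs to the coil shared by wires $i$ and $i+1$, and
$\lambda=0$ at both ends of a group.

For each coil define $\bm\Theta_i=w\bnabla\tau$. Here $\tau$ depends only on
the azimuth about the cylinder axis, and rises by 1 across a sector that the
leads avoid. The function $w$ is a cutoff on the scale $a$, equal to 1 near the
wall of the cylinder and 0 near its axis. The curl of $\bm\Theta_i$ vanishes
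near every wire, and its line integral is 1 per turn. By scaling,
$\bm\Theta=\sum_i\lambda_i\bm\Theta_i/n$ satisfies
\be
\int|\bm\Theta|^2=O(a/n^2),\qquad
\int|\bnabla\times\bm\Theta|^2=O(1/n^2a).
\label{theta}
\ee
Near wire $i$ we have $\bm\Theta=\bnabla t_i$, where $t_i$ is bounded, is zero
on $B_i^-$, and equals $\lambda_i-\lambda_{i-1}$ on $B_i^+$.

Next let $\chi_i$ be a cutoff equal to 1 on wire $i$ and 0 on the other wires
and their balls. Within a distance $\rho^{1/4}$ of a crossing, it falls
linearly between the radii $\rho$ and $2\rho$. Elsewhere it falls
logarithmically between $\rho$ and $\rho^{1/2}$. The two profiles are blended
over a length $\rho^{1/4}$. Then
\be
\int|\bnabla\chi_i|^2=O(\rho^{1/4}+na)+O(1/\ln(1/\rho))\to0 .
\label{cutoff}
\ee
Let $\chi_0$ be a fixed cutoff equal to 1 near all the conductors and 0 near
the atom. Our trial field is
\be
\bA=\bnabla\Big[u+\chi_0(f_\zeta-f)+\sum_i\chi_i(f+c_i^--t_i-u)\Big]
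+\bm\Theta+\zeta^2\chi_0\mathbf v .
\ee
The factor multiplying $\chi_i$ vanishes on both balls $B_i^\pm$. The square
bracket thus equals $f_\zeta+c_i^\pm$ on the balls and $f_\zeta+c_i^--t_i$ on
wire $i$, so $\bA=\bE$ throughout $K$. The function $u$ has bounded gradient,
and the support of $\chi_i$ shrinks to zero volume. Hence
Eqs.~(\ref{theta}) and (\ref{cutoff}) give $\bA\to\bnabla u$ in mean square.
Moreover
\be
\zeta^{-2}\int|\bnabla\times\bA|^2=O(1/\zeta^2n^2a)+O(\zeta^2)\to0 .
\ee
So $\limsup R_\zeta\le Q_V[f,f]$, which proves Eq.~(\ref{choke}).

By polarization, the same limit holds for the bilinear forms. The inequality
$R_\zeta\le R_\zeta^H$, applied to a half-space containing the conductors,
bounds the integrand of Eq.~(\ref{cp}) by a constant times $\hat\alpha(y)$.
Dominated convergence now gives
\be
\frac{F_z}M\to\sum_jN_jQ_V[P_j,\Phi_j],
\label{flimit}
\ee
and likewise for the lateral components.

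\subsection{Attaining the bound}

It remains to choose the balls. Consider the Hilbert space of charges in
$z\ge d$ with the norm $\|\sigma\|$. For $f=P_j$ or $\Phi_j$, let $\hat f$ be
the charge on the plane $z=d$ whose potential is $f$ in $z\ge d$. Then
$Q_V[f,g]=\langle\hat f,\Pi_V\hat g\rangle$, where $\Pi_V$ is the orthogonal
projection on $V$. The inner products of $\hat P_j$ and $\hat\Phi_j$ are the
numbers (\ref{wxy}). Vectors with different $j$ are orthogonal, because they
have different parities in $x$ or $y$. Put
\be
\nu_j=\frac{\hat P_j}{\sqrt{W_j}}-\frac{\hat\Phi_j}{\sqrt{Y_j}},
\ee
and let $\Pi$ project on the span of the three $\nu_j$. Then
\be
\langle\hat P_j,\Pi\hat\Phi_j\rangle
=\frac{\langle\hat P_j,\nu_j\rangle\langle\nu_j,\hat\Phi_j\rangle}{\|\nu_j\|^2}
=\frac12\left(X_j-\sqrt{W_jY_j}\right).
\ee
This is the value (\ref{channel}), for all three $j$ at once. The corresponding
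lateral force vanishes by parity.

We must show that $\Pi_V$ can approximate $\Pi$. Smooth neutral charges with
compact support in $z>d$ are dense, since a net charge can be canceled at
arbitrarily small cost by spreading its opposite over a large region. We may
therefore replace the $\nu_j$ by such charges.

Now use three groups of $m$ pairs each. Distribute the centers of the $B_i^+$
and $B_i^-$ of group $j$ according to the positive and negative parts of
$\nu_j$. The densities are bounded, so all centers can be kept at least
$\mbox{const}\times m^{-1/3}$ apart. Give the balls the radius $b=m^{-1/2}$.
They then have large total capacitance but small total volume, a regime
familiar from homogenization \cite{rt}.

Let $\sigma_j$ consist of equal and opposite charges of order $1/m$, spread
uniformly on the spheres of group $j$ and normalized so that
$\sigma_j\to\nu_j$ weakly. The self-energies of the spheres add up to
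$O(1/mb)\to0$. Because of the minimum spacing, pairs of spheres closer than
$\ell$ contribute $O(\ell^2)$. The remaining mutual energy converges to that of
$\nu_j$. Hence $\|\sigma_j\|\to\|\nu_j\|$, and $\sigma_j\to\nu_j$ in norm.

The space $V$ is spanned by the $\sigma_j$ and the space $V_0$ of charges that
are neutral on every ball. In pairing a smooth potential $f$ with $V_0$, we may
subtract from $f$ its value at each center and cut it off at radius $2b$. The
result has Dirichlet integral $O(mb^3)\to0$, so $\Pi_{V_0}\to0$ strongly.
Finally, $\Pi_V$ is the sum of $\Pi_{V_0}$ and the projection on the vectors
$(1-\Pi_{V_0})\sigma_j$, which tend to $\nu_j$. Thus $\Pi_V\to\Pi$ strongly.

Given any tolerance, we fix $m$ large and then let $\omega_0\to0$ in
Eq.~(\ref{flimit}). This proves Eq.~(\ref{main}). \emph{In this regime the
bound of Ref.~\cite{vmcr} is the exact supremum, for isotropic and anisotropic
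atoms alike.}

\subsection{Repulsion by an arbitrarily small body}

A single coil already gives an effect of a new kind. Take one group of two
pairs, with balls of radius $b$ centered on the $z$ axis at
$z_1<z_2<z_3<z_4$ and carrying the signs $+,-,-,+$. Write
$\Lambda(f)=f(z_1)-f(z_2)-f(z_3)+f(z_4)$. For small $b$ the self-energy
$4q^2/b$ dominates $\|\sigma\|^2$, so
$Q_V[f,g]=\frac b4\Lambda(f)\Lambda(g)+O(b^2)$. On the axis $P_z=z^{-2}$ and
$\Phi_z=2z^{-3}$, and the other components vanish. Therefore
\be
\frac{F_z}M\to\frac b2\,\Lambda(z^{-2})\,\Lambda(z^{-3})+O(b^2),
\ee
while the lateral force tends to zero by axial symmetry.

Any interval of the positive axis contains four points with
$\Lambda(z^{-2})=0$. For these, $\Lambda(z^{-3})>0$, because $t^{3/2}$ is
strictly convex in $t=z^{-2}$. Increasing $z_4$ slightly makes
$\Lambda(z^{-2})$ negative, and hence $F_z<0$. \emph{Any ball not containing
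the atom, however small, contains neutral conductors that push an isotropic
atom radially away, provided $\omega_0$ is small enough.} No aperture or edge
is involved. The mechanism is a null of the field at a finite distance, as in
the electrostatic example of Levin and Johnson \cite{lj}.

\section{Electrostatic force for conductors of arbitrary shape}
\label{sec5}

We now keep the conductor fixed as $\omega_0\to0$, which is the usual van der
Waals limit \cite{ez07}. The same problem governs the high-temperature limit,
with $M=T\alpha(0)$. The conductor is either grounded, with any number of
pieces, or a single isolated neutral body. Its surface $S$ consists of smooth
closed surfaces or smooth sheets. Unbounded conductors are included as limits
of grounded ones.

\subsection{Two consequences of the maximum principle}

For a smooth function $f$ on $S$, let $\sigma_f$ be the surface charge whose
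potential $u_f$ equals $f$ on $S$. The form
$Q[f,g]=\int_Sf\sigma_g$ is symmetric, and for a grounded conductor
\be
U=-\frac M2\sum_jN_jQ[P_j,P_j],\qquad F_z=M\sum_jN_jQ[P_j,\Phi_j].
\label{static}
\ee
For an isolated conductor, $Q$ is replaced by
$Q_0[f,g]=Q[f,g]-Q[f,1]Q[g,1]/C$, where $C=Q[1,1]$ is the capacitance.

Our first tool is a contact principle. \emph{Let $h\ge0$ be continuously
differentiable and superharmonic in all space. If $h\ge f$ on $S$, with
equality at a point $\br$ not on an edge, then $\sigma_f(\br)\ge0$.} Indeed,
the maximum principle gives $h-u_f\ge0$ everywhere, with a zero at $\br$. The
derivatives of $h-u_f$ along the two normals pointing away from $S$ are
therefore nonnegative. Their sum is $4\pi\sigma_f(\br)$, because the
contributions of $h$ cancel. Taking $h=f=1$ shows that $\sigma_1\ge0$.

For the second tool, let $\mathbf f$ and $\mathbf g$ be vector functions with
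\be
D(\br,\br')=[\mathbf f(\br)-\mathbf f(\br')]\cdot
[\mathbf g(\br)-\mathbf g(\br')]\ge0
\quad\mbox{for all }\br,\br'\in S .
\label{dpos}
\ee
The function $-D(\br,\cdot)$ is touched from above at $\br$ by $h=0$. The
contact principle then says that
\be
\sum_j\left(f_j\sigma_{g_j}+g_j\sigma_{f_j}\right)
-\mathbf f\cdot\mathbf g\,\sigma_1-\sigma_{\mathbf f\cdot\mathbf g}\ge0
\quad\mbox{on }S .
\ee
Integrating over $S$ and using the symmetry of $Q$, we obtain
\be
\sum_jQ[f_j,g_j]\ge\int_S\mathbf f\cdot\mathbf g\,\sigma_1,\qquad
\sum_jQ_0[f_j,g_j]\ge\frac1{2C}\iint D\,\sigma_1(\br)\sigma_1(\br')\ge0 .
\label{pair}
\ee
This reflects a fact known in potential theory \cite{bd}: $Q_0$ is a positive
superposition of the energies of two-point dumbbells.

To test sharpness, we will use a small isolated body with polarizability
$\bm\beta$. For it, $Q_0[f,g]$ is $\bnabla f\cdot\bm\beta\cdot\bnabla g$ to
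leading order. For a slender spheroid or a slender flat ellipse, $\bm\beta$ is
dominated by the component along the long axis. Such a body detects the sign of
$D$ for nearby points on that axis.

\subsection{Grounded conductors}

We use Kelvin inversion, $\br^*=\br/r^2$, which was applied to the aperture in
Ref.~\cite{ez11}. Since $\Phi_j=3zP_j/r^2-\delta_{jz}/r^3$, the symmetry of $Q$
turns Eq.~(\ref{static}) into
\be
F_z=M\int_SdS\,\frac z{r^3}\,\sigma_{f_\br}(\br),\qquad
f_\br(\br')=\frac{3\br^*\cdot\bN\bP(\br')}{1}-\frac1{r'^3}
=\frac{|\mathbf c|^2-|\br'^*-\mathbf c|^2}{r'},
\label{grounded}
\ee
where $\mathbf c=\frac32\bN\br^*$. Put $b=|\mathbf c|/\sqrt3$, and let
$H(\mathbf y)$ be the potential of a uniformly charged ball,
\be
H(\mathbf y)=\begin{cases}3b^2-|\mathbf y-\mathbf c|^2,&|\mathbf y-\mathbf c|\le b,\\
2b^3/|\mathbf y-\mathbf c|,&|\mathbf y-\mathbf c|\ge b.\end{cases}
\ee
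Because $2b^3/t+t^2\ge3b^2$ for $t>0$, we have
$H\ge|\mathbf c|^2-|\mathbf y-\mathbf c|^2$ everywhere. The Kelvin transform
$h(\br')=H(\br'^*)/r'$ is positive and superharmonic. It is regular at the
origin, near which it equals $2b^3/(|\mathbf c|\,|\br'-\mathbf c^*|)$. It lies
above $f_\br$, and touches it at $\br'=\br$ if $|\br^*-\mathbf c|\le b$. This
holds for all $\br$ if $(1-\frac32N_j)^2\le\frac34N_j^2$ for each $j$, that is,
if $|\gamma-1|\le1/\sqrt3$. The contact principle then gives
$\sigma_{f_\br}(\br)\ge0$.

Thus \emph{no grounded conductor in $z>0$ repels an atom with
$|\gamma-1|\le1/\sqrt3$.} For an isotropic atom the $z$ axis is arbitrary, and
Eq.~(\ref{grounded}) says more: the force is a positive combination of vectors
pointing from the atom to the conductor. As a check, a small body of
capacitance $C$ has $\sigma_{f_\br}$ of total charge $2C/r^3$. This gives the
force $2MC/r^5$, which follows directly from $U=-MC/2r^4$.

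\subsection{Isolated conductors}

Let $0<\gamma\le1$, and apply Eq.~(\ref{pair}) with $\mathbf f=\bN\bP$ and
$\mathbf g=\bPhi$. The vector $\bPhi$ is a function of $\bP$,
\be
\bPhi=3|\bP|^{-1/2}P_z\bP-|\bP|^{3/2}\hat{\mathbf z}.
\ee
A circular cone about the $z$ axis, with apex at the atom, is mapped onto
itself by $\br\to\bP$. If its half-angle is less than $\pi/2$ it is convex. We
may then integrate along the segment from $\bP(\br')$ to $\bP(\br)$, and write
$D$ as an average of $\mathbf w\cdot\bN(\partial\bPhi/\partial\bP)\mathbf w$,
with $\mathbf w=\bP(\br)-\bP(\br')$.

Let $c$ and $s$ be the cosine and sine of the polar angle of $\bP$. In
cylindrical components, differentiation gives
\bea
\mathbf w\cdot\bN\frac{\partial\bPhi}{\partial\bP}\mathbf w
&=&\frac32|\bP|^{1/2}\Big\{c(3-c^2)w_z^2
+s\left[\gamma(2-c^2)-1-c^2\right]w_zw_\rho\nn\\
&&\qquad\mbox{}+\gamma c(1+c^2)w_\rho^2+2\gamma c\,w_\phi^2\Big\}.
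\label{form}
\eea
For $c>0$ this is nonnegative for all $\mathbf w$ exactly when the discriminant
condition $\Delta(c^2)\ge0$ holds, where
\be
\Delta(t)=(1-\gamma)^2t^3+(1-\gamma)(1+5\gamma)t^2
+(8\gamma^2+10\gamma-1)t-(2\gamma-1)^2 .
\ee
This polynomial is convex for $t\ge0$, with $\Delta(0)\le0$ and
$\Delta(1)=16\gamma>0$. Let $\cos^2\theta_\gamma$ be its largest root in
$[0,1)$. Inside the cone of half-angle $\theta_\gamma$, Eq.~(\ref{dpos}) holds
and $F_z\ge0$. Just outside it, the form (\ref{form}) is negative for some
$\mathbf w$. Since $\br\to\bP$ is locally invertible,
$\mathbf w=(\hat{\mathbf e}\cdot\bnabla)\bP$ for some direction
$\hat{\mathbf e}$, up to normalization. A small needle along $\hat{\mathbf e}$
then gives $F_z<0$.

\emph{Every isolated conductor in the cone of half-angle $\theta_\gamma$
attracts the atom, and every wider cone contains one that repels it.} For an
isotropic atom $\Delta=17t-1$, so
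\be
\theta_1=\arctan4\approx76^\circ .
\ee
The value $\gamma=1/2$ is exceptional. There $\Delta=t^3/4+7t^2/4+6t$, and the
cone is the whole half-space. It is the only anisotropy for which no isolated
conductor in $z>0$ is repulsive.

The same method limits the size of the repulsion. For $\gamma=1$ the least
eigenvalue of the form (\ref{form}) is $3|\bP|^{1/2}(c-s/4)$. The half-space
$z\ge d$ maps onto the convex set $P_z\ge d|\bP|^{3/2}$, on which
$|\bP|^{1/2}\le c/d$. There the eigenvalue is at least $-3\eta/2d$, with
$\eta=\sqrt{17}/4-1$. Applying Eq.~(\ref{pair}) to $\mathbf f=\bP$ and
$\mathbf g=\bPhi+(3\eta/2d)\bP$ gives
\be
-F_z\le3\eta\,|U|/d .
\ee
In terms of $t=-F_z/F_{\rm plane}$ and $w=U/U_{\rm plane}$, this reads
$t\le\eta w$. Next, $Q_0$ is bounded by the half-space form. Evaluate this
inequality on $P_j-\frac d2\Phi_j$, drop the nonnegative term
$Q_0[\Phi_j,\Phi_j]$, and use Eq.~(\ref{wxy}). The result is $4w+6t\le1$. Hence
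\be
\frac{-F_z}{F_{\rm plane}}\le\frac\eta{4+6\eta}<0.0074 .
\ee
In electrostatics, a single conductor thus falls short of the optimum
(\ref{main}) by more than a factor of ten.

\subsection{Flat screens}

Let the conductor be any flat screen in the plane $z=d$, and let
$0\le\gamma\le1$. With $p=1/r$, $q=1/r'$, and $\ell=|\br-\br'|$, we have
\be
[\bP(\br)-\bP(\br')]\cdot\bN[\bP(\br)-\bP(\br')]
=\gamma\left[(p-q)(p^3-q^3)+\ell^2p^3q^3\right]+(1-\gamma)d^2(p^3-q^3)^2 .
\ee
The kernel $D$ is $-\frac12\partial/\partial d$ of this expression at fixed
$\ell$, and $\partial p/\partial d=-dp^3$. So
\bea
\frac{2D}d&=&\gamma\left[(p^3-q^3)^2+3(p-q)(p^5-q^5)
+3\ell^2p^3q^3(p^2+q^2)\right]\nn\\
&&\mbox{}+(1-\gamma)\left[6d^2(p^3-q^3)(p^5-q^5)-2(p^3-q^3)^2\right].
\eea
The triangle inequality gives $\ell\ge|p-q|/pq$. The last two terms in the
first bracket therefore sum to at least
\be
3(p-q)^2\left[(p^2+pq+q^2)^2-2p^2q^2\right]\ge\frac73(p^3-q^3)^2,
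\ee
where we used $3pq\le p^2+pq+q^2$. Dropping the nonnegative term in $d^2$, we
find
\be
D\ge\frac d3(8\gamma-3)(p^3-q^3)^2 .
\label{flat}
\ee
For $\gamma\ge3/8$, Eq.~(\ref{dpos}) holds. Letting $r'\to\infty$ shows that
$\mathbf f\cdot\mathbf g\ge0$ as well, so Eq.~(\ref{pair}) covers both the
grounded and the isolated case. Conversely, Eq.~(\ref{flat}) becomes an
asymptotic equality for nearby points on a radial line with $r\gg d$. A small
isolated strip along that line therefore repels if $\gamma<3/8$.

\emph{For $0\le\gamma\le1$, some flat conductor repels the atom if and only if
$\gamma<3/8$.} For comparison, the circular aperture requires $\gamma<1/4$
\cite{ez11,wedge}.

\section{Absence of repulsion by a sphere}
\label{sec6}

Finally we restore retardation and return to the sphere of Ref.~\cite{mppb}.
The atom, with $0\le\gamma\le1$, moves parallel to the $z$ axis on a line that
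misses the sphere. Let $r$ be its distance from the center and $\theta$ its
polar angle, so that $r\sin\theta$ is constant. The tensor
$R_\zeta[\bE_i,\bE_j]$ has the radial and tangential eigenvalues
\be
R_r=\sum_{l\ge1}a_l\frac{l(l+1)e_l^2(x)}{x^4},\qquad
R_t=\sum_{l\ge1}\frac{a_le_l'^2(x)+b_le_l^2(x)}{2x^2},
\ee
where $x=\zeta r$ and $e_l(x)=\sqrt{2x/\pi}\,K_{l+1/2}(x)$. The transverse
magnetic and transverse electric coefficients $a_l$ and $b_l$ do not depend on
$r$. They are nonnegative because $R_\zeta$ is. This is all we need, so the
sphere may be a neutral perfect conductor or any radially stratified
dielectric.

The integrand of $-U$ is proportional to
\be
\gamma(R_r+2R_t)+(1-\gamma)(R_r\cos^2\theta+R_t\sin^2\theta).
\ee
Both $R_r$ and $R_t$ decrease with $r$, because $e_l$ is positive, decreasing,
and convex. Along the trajectory,
\be
r\frac d{dr}(R_r\cos^2\theta+R_t\sin^2\theta)
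=rR_r'\cos^2\theta+(rR_t'+2R_r-2R_t)\sin^2\theta .
\ee
The $b_l$ terms in the last bracket are clearly negative. For the $a_l$ terms,
use $e_l''=[1+l(l+1)/x^2]e_l$ and put $p=-xe_l'/e_l$. The identity
$(x^le_l)'=-x^le_{l-1}$ shows that $p\ge l$. The coefficient of
$a_le_l^2/x^4$ is then
\be
-p\left[x^2+l(l+1)\right]-2p^2+2l(l+1)\le-l(l-1)(l+2)\le0 .
\ee
So the energy increases with $r$ along the line, in every partial wave and at
every frequency. \emph{The force along the trajectory never points away from
the point of closest approach, at any separation or temperature.}

\section{Conclusions}

Atomic anisotropy is not a requirement for Casimir-Polder repulsion. An
isotropic atom is pushed away from a separating plane by two tilted spheroids,
with retardation, dispersion, and temperature included. Whether repulsion is
possible, and how large it can be, depends on how freely the induced charge can
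be arranged. In electrostatics the maximum principle leaves little freedom. A
grounded conductor cannot repel an isotropic atom at all, and an isolated one
must reach beyond a cone of half-angle $\arctan4$. Magnetic coupling between
the induced currents removes these restrictions. It permits radial repulsion by
an arbitrarily small body, and it brings the force up to the general bound,
$7.7\%$ of the attraction of a plane.

The scope of these results should be kept in mind. The construction of
Sec.~\ref{sec4} assumes zero temperature and ideal conductivity on very small
scales. It determines the optimum within that model, and is not offered as a
practical design. The restrictions of Sec.~\ref{sec5} are electrostatic, and do
not cover dielectrics or several separately isolated conductors. The largest
repulsion in the retarded regime, and the largest for a real material, remain
to be found.

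\end{document}
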